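\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\title{On almost periodic vectors and maximal norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathfrak X}
\newcommand{\Id}{{\rm Id}}
\newcommand{\Isom}{{\rm Isom}}
\newcommand{\eps}{\epsilon}
\newcommand{\inv}{^{-1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\triple}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\wcl}[1]{\overline{#1}^{\,\rm WOT}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}

\begin{document}

\subjclass[2020]{Primary: 46B03, 46B04. Secondary: 22F50}
\keywords{Maximal norms, bounded groups of automorphisms, almost periodic vectors}

\begin{abstract}
V. Ferenczi and C. Rosendal used hereditarily indecomposable spaces to obtain a separable super-reflexive Banach space with no equivalent maximal norm. We give a short proof of their theorem in which the space is an explicit $\ell_2$-sum of finite-dimensional $\ell_p$-spaces, real or complex, and the main tools are the theorems of Baire and Peter--Weyl. The method also applies to the $2$-convexified Tsirelson space and recovers the original examples.
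\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Maximal norms and the problem of Wood}
S. Mazur asked whether a separable Banach space must be a Hilbert space if any unit vector can be carried to any other by a surjective linear isometry. In connection with this question, A. Pe\l czy\'nski and S. Rolewicz \cite{PR} called a norm {\em maximal} if no equivalent norm has a strictly larger isometry group. The notion can be expressed inside the group $GL(X)$ of automorphisms of the space $X$. A subgroup $G\leqslant GL(X)$ is {\em bounded} if $\norm G=\sup_{T\in G}\norm T$ is finite, and it then preserves the equivalent norm $\sup_{T\in G}\norm{Tx}$. Hence the isometry groups of the equivalent maximal norms are exactly the maximal bounded subgroups of $GL(X)$. These always exist in finite dimension, and G. Wood \cite{W} raised the general question.

\begin{prob}[Wood]
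Can every Banach space be given an equivalent maximal norm?
\end{prob}

The main theorem of V. Ferenczi and C. Rosendal \cite{FR} is that there is a separable super-reflexive counter-example. They start from a uniformly convex version \cite{F} of the hereditarily indecomposable (HI) space of W. T. Gowers and B. Maurey \cite{GM}, pass to a subspace without a Schauder basis by a theorem of A. Szankowski, and describe the bounded groups on that subspace by means of spectral theory and invariant renormings. The shortest version of the argument known to us is in the survey by F. Cabello S\'anchez, Ferenczi and B. Randrianantoanina \cite[Section 2]{CFR}. It still requires an HI space without a finite-dimensional decomposition and an analysis of its individual isometries.

We shall prove the theorem with none of these ingredients.

\begin{thm}\label{main}
For $n\geqslant 3$, let $\frac1{p_n}=\frac12-\frac1n$ and $k_n=n^n$. Over either $\R$ or $\C$, the separable space
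$$
\X=\Big(\sum_{n\geqslant 3}\ell_{p_n}^{k_n}\Big)_{\ell_2}
$$
is uniformly convex, hence super-reflexive, and $GL(\X)$ has no maximal bounded subgroup. Equivalently, no equivalent norm on $\X$ is maximal.
\end{thm}

The super-reflexive example of \cite{FR} is complex, and the existence of a real one is posed as a problem in the last section of that paper.

The proof is short because it makes no attempt to describe the bounded groups on $\X$. To enlarge a bounded group, it suffices to find two finite-dimensional invariant subspaces $\{0\}\neq E\subsetneq F$, since one may then adjoin all rotations of $F$. So a maximal group has very few relatively compact orbits, and in a reflexive space this has the following consequence.

\begin{thm}\label{escape}
Let $X$ be a separable reflexive space and $G$ a maximal bounded subgroup of $GL(X)$. Then there are a closed subspace $Y\subseteq X$ of finite codimension and a net $(T_i)$ in $G$ such that $T_iy\to0$ weakly for all $y\in Y$.
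\end{thm}

In $\X$, such a net pushes $Y$ into summands whose exponents tend to $2$. Hence $\lim_i\norm{T_iy}$ is an equivalent euclidean norm on $Y$, which the size of the $k_n$ forbids. The full proof of Theorem \ref{main} consists of Sections \ref{groups} and \ref{example}.

The tools are classical. Spaces of the form of $\X$ were used by W. B. Johnson \cite{J}. Lemma \ref{limit} is a weak form of the decomposition of K. Jacobs \cite{Ja} and K. de Leeuw and I. Glicksberg \cite{LG}, whose relevance to maximal norms was recognised in \cite{FR}. We prove it by a category argument familiar from proofs of the Ryll-Nardzewski fixed point theorem, which goes back to I. Namioka and E. Asplund \cite{NA}. Enlarging a group on a finite-dimensional summand is also the last step in \cite{FR}, for groups acting by scalars on the complement. What we add is the observation that nothing need be known about the action on the complement, together with the resulting Theorem \ref{escape} and its application to spaces close to Hilbert space.

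\subsection{Other spaces without maximal norms}
We include two further applications, neither of which is needed for Theorem \ref{main}.

\begin{thm}\label{asymptotic}
A separable asymptotically Hilbertian space with an equivalent maximal norm is isomorphic to a Hilbert space.
\end{thm}

In particular, the $2$-convexified Tsirelson space has no equivalent maximal norm. This answers a question of S. J. Dilworth and Randrianantoanina \cite{DR}, who had shown that some bounded groups on this space lie in no maximal one. Under the stronger hypothesis of a convex transitive norm, the conclusion of Theorem \ref{asymptotic} is found in the work of J. Wu \cite[Theorem 6.5]{Wu}, where weakly null nets of isometries also appear.

The example of \cite{FR} has an additional feature. In every equivalent norm, its isometry group acts {\em nearly trivially}, meaning that there is an invariant decomposition $X=F\oplus H$ with $\dim F<\infty$ such that each isometry is a scalar on $H$. This is proved in \cite{FR} for separable, reflexive, complex HI spaces without a Schauder basis. Lemma \ref{limit} gives a short proof that needs no hypothesis on bases.

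\begin{thm}\label{few}
Let $X$ be a separable, reflexive, complex space on which every operator is the sum of a scalar and a strictly singular operator. Then the isometry group of any equivalent norm acts nearly trivially on $X$.
\end{thm}

Every complex HI space satisfies the hypothesis on operators \cite{GM}, so this applies to the uniformly convex space of \cite{F} and to all its subspaces.

\section{Bounded groups on reflexive spaces}\label{groups}

\subsection{Notation and compact groups}
Spaces are real or complex, and isometries are linear and surjective. A space is {\em Hilbertian} if it is isomorphic to a Hilbert space. We write $\mathcal L(X,F)$ for the space of bounded operators from $X$ to $F$ and set $\mathcal L(X)=\mathcal L(X,X)$.

Let $G\leqslant GL(X)$ be bounded. Its closure in $\mathcal L(X)$ for the weak operator topology is denoted by $\wcl G$ and is compact when $X$ is reflexive. A vector is {\em almost periodic} if its $G$-orbit is totally bounded. These vectors form a closed $G$-invariant subspace $K_G$, which contains every finite-dimensional invariant subspace.

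We use the Peter--Weyl Theorem \cite[Chapter 5]{Fo} in the following form: on a compact group, every continuous scalar function is a uniform limit of continuous functions whose left translates span a finite-dimensional space. The next lemma is standard.

\begin{lemme}\label{compact}
Let $X$ be a Banach space and $G\leqslant GL(X)$ a bounded subgroup.
\begin{itemize}
\item[(a)] If $x\in K_G$, then $\overline{\rm conv}(Gx)$ contains a $G$-fixed point.
\item[(b)] Every finite-dimensional invariant subspace has an invariant inner product.
\item[(c)] The union of the finite-dimensional invariant subspaces is dense in $K_G$.
\end{itemize}
\end{lemme}

\begin{proof}
We may assume that $X=K_G$. The closure $\Gamma$ of $G$ in $\mathcal L(X)$ for the strong operator topology is then compact by Tychonoff's Theorem. Composition is jointly continuous on bounded sets, so $\Gamma$ is closed under products and, if a net $(T_i)$ in $G$ converges to $T$, any cluster point of $(T_i\inv)$ is an inverse of $T$. Inversion has closed graph and so is continuous. Thus $\Gamma$ is a compact group. Let $dT$ be its Haar probability measure.

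For (a), take $\int Tx\,dT$, and for (b), average any inner product over $\Gamma$. For (c), fix $x\in X$ and $\eps>0$, and put $x_f=\int f(T)Tx\,dT$ for $f\in C(\Gamma)$. If $f\geqslant0$ has integral $1$ and is supported near $\Id$, then $\norm{x-x_f}<\eps$. By the Peter--Weyl Theorem, this inequality also holds for some $f$ whose left translates span a finite-dimensional space. Since $Ux_f=x_{f(U\inv\,\cdot\,)}$ for $U\in G$, the orbit of this $x_f$ spans a finite-dimensional invariant subspace.
\end{proof}

\subsection{Weak limits and invariant complements}

\begin{lemme}\label{limit}
Let $X$ be separable reflexive and $G\leqslant GL(X)$ bounded. Then some $R\in\wcl G$ maps $X$ into $K_G$.
\end{lemme}

\begin{proof}
The group $G$ acts by homeomorphisms on the compact space $\wcl G$ through left multiplication. By Zorn's Lemma, there is a minimal non-empty closed invariant set $M\subseteq\wcl G$. We show that any $R\in M$ will do.

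Fix $x\in X$ and $\eps>0$, and cover $X$ by countably many closed balls of radius $\eps$. As these are weakly closed, Baire's Theorem gives one of them, $B$, and a non-empty relatively open set $\mathcal U\subseteq M$ with $\mathcal Ux\subseteq B$. The set $M\setminus G\,\mathcal U$ is closed and invariant, hence empty by minimality. By compactness, $M=T_1\mathcal U\cup\ldots\cup T_m\mathcal U$ for some $T_j\in G$, whence
$$
GRx\subseteq Mx\subseteq T_1[B]\cup\ldots\cup T_m[B].
$$
Each $T_j[B]$ has diameter at most $2\eps\norm G$. As $\eps$ is arbitrary, $Rx\in K_G$.
\end{proof}

\begin{lemme}\label{complement}
Let $X$ be separable reflexive and $G\leqslant GL(X)$ bounded. Then every finite-dimensional invariant subspace $F$ has a closed invariant complement.
\end{lemme}

\begin{proof}
The space $\mathcal L(X,F)\cong(X^*)^{\dim F}$ is separable and reflexive, and the maps $A\mapsto TAT\inv$, for $T\in G$, form a bounded group of automorphisms of it. The set
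$$
\mathcal P=\{A\in\mathcal L(X,F)\mid A|_F=\Id_F\}
$$
of projections onto $F$ is non-empty, convex, weakly closed and invariant. It is therefore preserved by the weak operator closure of this group. So $\mathcal P$ contains an almost periodic point by Lemma \ref{limit}, and hence a fixed point $P$ by Lemma \ref{compact}(a). As $P$ commutes with $G$, its kernel is the required complement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{escape}]
Suppose that $K_G$ is infinite-dimensional. Sums of invariant subspaces are invariant, so Lemma \ref{compact}(c) gives finite-dimensional invariant subspaces $\{0\}\neq E\subsetneq F$. Write $X=F\oplus H$ with $H$ closed and invariant, and let $U(F)$ be the orthogonal or unitary group of a $G$-invariant inner product on $F$. Then
$$
\{U\oplus T|_H\mid U\in U(F),\ T\in G\}
$$
is a bounded subgroup of $GL(X)$ containing $G$. Unlike $G$, it does not preserve $E$, and this contradicts maximality.

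So $K_G$ is finite-dimensional and the operator $R$ of Lemma \ref{limit} has finite rank. Take $Y=\ker R$ and any net in $G$ converging to $R$ in the weak operator topology.
\end{proof}

\section{Maximality in spaces close to Hilbert space}

\subsection{An explicit example}\label{example}
For $2\leqslant p<\infty$, we say that a normed space satisfies $(C_p)$ if the Clarkson-type inequality
\begin{equation}\tag{$C_p$}
\big(\norm{x+y}^p+\norm{x-y}^p\big)^{2/p}\leqslant 2\norm x^2+2\norm y^2
\end{equation}
holds for all $x,y$. The left-hand side is non-increasing in $p$, so $(C_q)$ implies $(C_p)$ for $q\leqslant p$. Also, $(C_2)$ is equivalent to the parallelogram law, since applying it to $x+y$ and $x-y$ gives the reverse inequality.

Let $\X_N$ be the subspace of $\X$ formed by the summands of index $n\geqslant N$, and let $Q_N$ be the natural projection onto it. Note that $p_n$ decreases from $p_3=6$ to $2$.

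\begin{lemme}\label{space}
For every $N\geqslant3$, the space $\X_N$ satisfies $(C_{p_N})$. Moreover, $\X$ is uniformly convex and not Hilbertian.
\end{lemme}

\begin{proof}
Let $q\geqslant 2$. The scalar field satisfies $(C_2)$ and hence $(C_q)$. Using this in each coordinate and then the triangle inequality in $\ell_{q/2}$, we get, for $x,y\in\ell_q$,
$$
\big(\norm{x+y}_q^q+\norm{x-y}_q^q\big)^{2/q}
\leqslant2\Big(\sum_j\big(|x_j|^2+|y_j|^2\big)^{q/2}\Big)^{2/q}
\leqslant2\norm x_q^2+2\norm y_q^2.
$$
So every summand of $\X_N$ satisfies $(C_p)$ with $p=p_N$. For $x=(x_n)$ and $y=(y_n)$ in $\X_N$, the left-hand side of $(C_p)$ is the $\ell_{p/2}$-norm of the pair
$$
\big(\norm{x+y}^2,\norm{x-y}^2\big)=\sum_{n\geqslant N}\big(\norm{x_n+y_n}^2,\norm{x_n-y_n}^2\big).
$$
By the triangle inequality, it is at most $\sum_n(2\norm{x_n}^2+2\norm{y_n}^2)=2\norm x^2+2\norm y^2$, as required.

Taking $N=3$, we find $\norm{x+y}^6+\norm{x-y}^6\leqslant2^6$ for all unit vectors $x,y\in\X$, so $\X$ is uniformly convex.

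Finally, suppose that $|\cdot|$ is a euclidean norm on $\X$ with $|x|\leqslant\norm x\leqslant C|x|$. Averaging over signs on the unit vector basis $(e_j)$ of $\ell_{p_n}^{k_n}$, we obtain
$$
\frac{k_n}{C^2}\leqslant\sum_j|e_j|^2=\mathop{\rm Ave}_{\pm}\Big|\sum_j\pm e_j\Big|^2\leqslant k_n^{2/p_n}=\frac{k_n}{n^2}.
$$
Thus $C\geqslant n$ for all $n\geqslant 3$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Being uniformly convex, $\X$ is super-reflexive. Suppose that $G$ is a maximal bounded subgroup of $GL(\X)$, and let $Y$ and $(T_i)$ be given by Theorem \ref{escape}. We have $\norm G\inv\norm y\leqslant\norm{T_iy}\leqslant\norm G\norm y$. So, after passing to a subnet by Tychonoff's Theorem,
$$
\triple y=\lim_i\norm{T_iy}
$$
exists for all $y\in Y$ and defines an equivalent norm on $Y$.

Fix $N$. Since $\Id-Q_N$ has finite rank and $T_iy\to0$ weakly, $\norm{T_iy-Q_NT_iy}\to0$. Thus $\triple y=\lim_i\norm{Q_NT_iy}$ for all $y\in Y$, and $(Y,\triple\cdot)$ inherits $(C_{p_N})$ from $\X_N$. Letting $N\to\infty$, we see that it satisfies $(C_2)$ and so is a Hilbert space. As $Y$ has finite codimension, $\X$ is Hilbertian, contrary to Lemma \ref{space}.
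\end{proof}

\subsection{Asymptotically Hilbertian spaces}
A space $X$ is {\em asymptotically Hilbertian} if there is a constant $C$ such that, for each $m$, some closed subspace $Z_m$ of finite codimension has all its $m$-dimensional subspaces $C$-isomorphic to $\ell_2^m$. By results of Johnson, such spaces are reflexive and include all weak Hilbert spaces, among them the non-Hilbertian $2$-convexified Tsirelson space (see \cite[Chapters 13 and 14]{P}). We also recall that a Banach space is Hilbertian if its finite-dimensional subspaces are uniformly isomorphic to euclidean spaces \cite{Jo}.

\begin{proof}[Proof of Theorem \ref{asymptotic}]
Let $G$ be a maximal bounded subgroup of $GL(X)$ and take $Y$ and $(T_i)$ as in Theorem \ref{escape}. Let $E\subseteq Y$ have dimension $m$ and let $Q$ be a bounded projection of $X$ onto $Z_m$. As $\Id-Q$ has finite rank, $\norm{(\Id-Q)T_i|_E}\to0$. So, for some $i$,
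$$
\frac{\norm y}{2\norm G}\leqslant\norm{QT_iy}\leqslant2\norm G\norm y\qquad(y\in E),
$$
and $E$ is $4C\norm G^2$-isomorphic to $\ell_2^m$. Hence $Y$, and therefore $X$, is Hilbertian.
\end{proof}

\section{Near triviality in spaces with few operators}

In this section, $X$ satisfies the hypotheses of Theorem \ref{few}. These are unaffected by renorming, so it suffices to treat the given norm, and we may assume that $\dim X=\infty$. Let $\mathcal A$ be the norm closure of the ideal of finite-rank operators and consider the group
$$
G=\Isom(X)\cap(\Id+\mathcal A).
$$
Both parts of the next lemma, and the ideas of their proofs, come from \cite[Section 3]{FR}. We use Gelfand's Theorem (see \cite{HP}): if an element $t$ of a complex unital Banach algebra has spectrum $\{1\}$ and $\sup_{n\in\Z}\norm{t^n}<\infty$, then $t=1$.

\begin{lemme}\label{norm}
\begin{itemize}
\item[(a)] Every isometry of $X$ is a unimodular multiple of an element of $G$.
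\item[(b)] Every pointwise convergent net of isometries of $X$ converges in norm.
\end{itemize}
\end{lemme}

\begin{proof}
(a) Let $T=\lambda\Id+S$ be an isometry, with $S$ strictly singular. For $\mu\neq\lambda$, the operator $T-\mu\Id$ is a strictly singular perturbation of an automorphism, hence Fredholm \cite[Section 2.c]{LT}, hence invertible modulo $\mathcal A$. So the image $t$ of $T$ in $\mathcal L(X)/\mathcal A$ has spectrum $\{\lambda\}$. As $\norm{t^n}\leqslant1$ for all $n\in\Z$, we have $|\lambda|=1$, and Gelfand's Theorem gives $\lambda\inv t=1$.

(b) In the strong operator topology, $\Isom(X)$ is a Polish group \cite[Section 9.B]{K}. By (a) and the separability of $X$ and $X^*$, it is also norm separable. Given $\eps>0$, cover it by countably many closed norm balls of diameter $\eps$. These are strongly closed, so, by Baire's Theorem and a translation, there is a strong neighbourhood $\mathcal V$ of $\Id$ in $\Isom(X)$ on which $\norm{T-\Id}\leqslant\eps$. If $(T_i)$ converges pointwise, then $\norm{T_i\inv T_jx-x}=\norm{T_jx-T_ix}\to0$ for every $x$. So eventually $T_i\inv T_j\in\mathcal V$ and $\norm{T_j-T_i}\leqslant\eps$. Thus $(T_i)$ is norm Cauchy.
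\end{proof}

\begin{lemme}\label{all}
Every vector of $X$ is almost periodic for $G$.
\end{lemme}

\begin{proof}
Let $R$ be given by Lemma \ref{limit} and let $(T_i)$ be a net in $G$ converging to $R$ in the weak operator topology. Passing to a subnet, we may assume that the norm limit $Vz=\lim_iT_i\inv z\in K_G$ exists for all $z\in K_G$.

Fix $U=\Id+A\in G$. As $A$ is compact, $AT_ix$ converges in norm to $ARx=URx-Rx\in K_G$ for every $x$. Hence the isometries $T_i\inv UT_i$ converge pointwise to $\Id+B$, where $B=VAR$ has range in $K_G$. By Lemma \ref{norm}(b),
$$
\norm{A-T_iBT_i\inv}=\norm{T_i\inv AT_i-B}\to0,
$$
so $A$ also has range in $K_G$. We have shown that $Ux-x\in K_G$ for all $U\in G$ and $x\in X$. Taking weak limits, $Rx-x\in K_G$, whence $x\in K_G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{few}]
By Lemma \ref{all}, every net in $G$ has a pointwise convergent subnet, which converges in norm by Lemma \ref{norm}(b). Being norm closed in $\mathcal L(X)$, the group $G$ is therefore norm compact. The Haar integral $P=\int_GT\,dT$ then converges in norm, belongs to $\Id+\mathcal A$, and satisfies $TP=PT=P=P^2$ for all $T\in G$. So $\Id-P$ is a compact projection and has finite rank. By Lemma \ref{norm}(a), every isometry preserves $F=\ker P$ and is a scalar on $H=P[X]$.
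\end{proof}

\section{Comments and a remaining question}

The two kinds of example lack maximal norms for the same reason: every bounded group on them has an infinite-dimensional space of almost periodic vectors. Near triviality is much stronger than this. It fails for $\X$, which has a $1$-unconditional basis.

Ferenczi and Rosendal \cite{FR} conjectured that the isometry group of every complex HI space acts nearly trivially. Theorem \ref{few} confirms this for separable reflexive spaces. Our argument depends on weak compactness and leaves the rest of the conjecture untouched.

\begin{prob}
Does the isometry group of every non-reflexive complex HI space act nearly trivially?
\end{prob}

\end{document}
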